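\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\RGm}{\mathbf{R}\Gamma_{\mathfrak m}}
\newcommand{\RG}{\mathbf{R}\Gamma_{*}}
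\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Resolutions by bundles of differential forms]{Characterization of the projective subschemes which are resolved by bundles of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Nagel characterized arithmetically Buchsbaum subschemes by resolutions made of line bundles and twisted bundles of differential forms. We extend this to all subschemes $X\subset\PP^n$. The ideal sheaf of $X$ has a resolution of length $s$ by direct sums of such bundles if and only if its cohomology complex, truncated to the degrees $1,\dots,n-s$, is represented by a complex which is annihilated by the $s$-th power of the irrelevant ideal. More precisely, the least annihilating exponent is the number of terms in which differential forms are needed. We then characterize quasi-Buchsbaum subschemes of every codimension $c\ge2$ by a resolution, which removes Nagel's hypothesis $c\ge\frac n2$. Finally, we show that this hypothesis is optimal if only direct sums are allowed.
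\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Auslander--Buchsbaum formula expresses the length of a free resolution in terms of cohomology. Let $R=K[x_0,\dots,x_n]$ be a polynomial ring over an infinite field, with irrelevant ideal $\fm$, and let $X\subset\PP^n$ be a subscheme of codimension $c$ and dimension $d=n-c$. By a \emph{resolution of length $s$} of $X$ we mean an exact sequence
\begin{equation}\label{res}
0\to\cE_s\to\dots\to\cE_1\to\cJ_X\to0
\end{equation}
with vector bundles $\cE_i$. The formula says that all $\cE_i$ can be taken to be sums of line bundles exactly if $H^j_*(\cJ_X)=0$ for $1\le j\le n-s$.

After the line bundles, the simplest bundles are the twists of $\Omega^p=\Omega^p_{\PP^n}$. Let us call a bundle \emph{elementary} if it is a direct sum of bundles $\Omega^p(e)$ with $0\le p\le n-1$. Nagel \cite[Theorem 1.2]{N}, extending the case $c=2$ due to Chang \cite{C}, proved that $X$ is arithmetically Buchsbaum if and only if it has a resolution of length $c$ in which $\cE_1$ is elementary and the other terms are sums of line bundles. He reports that C.~Walter found this independently. For $c\ge\frac n2$ Nagel also characterized the quasi-Buchsbaum subschemes, that is, those with $\fm H^j_*(\cJ_X)=0$ for $1\le j\le d$. They are the ones having a resolution of length $c$ where $\cE_i$ is a sum of line bundles and twists of $\Omega^{2i-1}$ \cite[Theorem 1.3]{N}.

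These theorems treat two particular shapes of resolutions. We determine all subschemes which have a resolution of given length with a given number of elementary terms. The answer depends not only on the cohomology modules of $\cJ_X$, but on the complex $\RG(\cJ_X)$ which computes them.

\begin{definition}\label{def-intro}
(i) (Avramov, Iyengar and Miller \cite[6.2]{AIM}.) The \emph{homotopical Loewy length} $\lambda(C)$ of a complex $C$ of graded $R$-modules is the infimum of the integers $\ell\ge0$ such that $C$ is isomorphic in the derived category to a complex $B$ with $\fm^\ell B=0$.

(ii) A bundle is \emph{$\ell$-layered} if it has the form $\cF\oplus\cT$, where $\cF$ is a sum of line bundles and $\cT$ has a filtration $0=\cT^0\subset\dots\subset\cT^\ell=\cT$ with elementary quotients.
\end{definition}

Zero quotients are allowed. The $0$-layered bundles are the sums of line bundles, and the $1$-layered bundles are the elementary ones. We write $C_{[a,b]}=\tau_{\ge a}\tau_{\le b}C$. Our main result is the following.

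\begin{theorem}\label{A}
Let $X\subset\PP^n$ be any closed subscheme, let $2\le s\le n$, and let $\ell_1,\dots,\ell_s\ge0$ be integers. Then $X$ has a resolution \eqref{res} in which each $\cE_i$ is $\ell_i$-layered if and only if
\[
\lambda\bigl(\RG(\cJ_X)_{[1,n-s]}\bigr)\le\ell_1+\dots+\ell_s.
\]
In particular, $X$ has a resolution of length $s$ by elementary bundles if and only if the left-hand side is at most $s$.
\end{theorem}

For $s=c$ the relevant number is
\[
\lambda(X)=\lambda\bigl(\RG(\cJ_X)_{[1,d]}\bigr).
\]
It is finite for every equidimensional locally Cohen--Macaulay subscheme. It vanishes if and only if $X$ is arithmetically Cohen--Macaulay. By Schenzel's criterion \cite{S} (see also \cite[Section 2]{M2}), it is at most one if and only if $X$ is arithmetically Buchsbaum. So the theorem of Chang and Nagel is the case $s=c$, $(\ell_1,\dots,\ell_c)=(1,0,\dots,0)$. We deduce Theorem~\ref{A} from a result on modules over Gorenstein algebras, which also contains Nagel's more general version \cite[Theorem 5.2]{N}.

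The passage between complexes and bundles is Horrocks' correspondence \cite{H}, in the form explained by Walter \cite{W}. Yoshino observed that it yields the theorem of Goto \cite{G} and Chang \cite{C} that Buchsbaum bundles are elementary (see \cite[Section 2]{M2}). What allows us to go beyond the Buchsbaum case is that, over a Koszul algebra, $\lambda$ is subadditive on exact triangles, even after truncation. Subadditivity is built into the related notion of level with respect to $K$ studied in \cite{ABIM}. For $\lambda$ we know of no earlier proof, and it can fail if the algebra is not Koszul.

We turn to quasi-Buchsbaum subschemes. An \emph{$\Omega$-tower with range} $[u,v]\subset[1,n-1]$ is a bundle $\cT$ with a filtration $0=\cT^{u-1}\subset\cT^u\subset\dots\subset\cT^v=\cT$ such that $\cT^p/\cT^{p-1}$ is a sum of twists of $\Omega^p$. A tower with empty range is zero.

\begin{theorem}\label{B}
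A subscheme $X\subset\PP^n$ of codimension $c$, $2\le c\le n-1$, is quasi-Buchsbaum if and only if it has a resolution
\[
0\to\cF_c\oplus\cT\to\cF_{c-1}\oplus\cW_{c-1}\to\dots\to\cF_1\oplus\cW_1\to\cJ_X\to0,
\]
where the $\cF_i$ are sums of line bundles, $\cW_i$ is a sum of twists of $\Omega^{2i-1}$ which is zero for $i>d$, and $\cT$ is an $\Omega$-tower with range $[2c-1,n-1]$. After cancelling redundant line bundles the sequence is unique up to isomorphism.
\end{theorem}

If $c\ge\frac n2$, the range of $\cT$ has at most one element, and we recover \cite[Theorem 1.3]{N}. For smaller $c$, the result \cite[Theorem 6.6]{N} controls the cohomology only up to about the middle degree. Towers are close in spirit to the description of stable classes of bundles by matrices of exterior forms due to Trautmann, and to Coand\u a and Trautmann \cite{CT}. Recent work of Miyazaki \cite{M2} classifies certain quasi-Buchsbaum bundles with two non-zero intermediate cohomology modules.

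One may ask whether the tower can be avoided. Theorem~\ref{A} leads to an exact answer. For $1\le r\le d$ we say that $X$ satisfies $(B_r)$ if $X\cap L\subset L$ is quasi-Buchsbaum for every linear subspace $L$ of codimension less than $r$ which meets $X$ properly. This is the version for linear forms of the $(1,r)$-Buchsbaum property (cf.\ \cite{FH}). Condition $(B_1)$ means quasi-Buchsbaum and $(B_d)$ means arithmetically Buchsbaum. As usual, $X$ is \emph{$k$-Buchsbaum} if $\fm^kH^j_*(\cJ_X)=0$ for $1\le j\le d$.

\begin{theorem}\label{C}
Let $2\le c\le n-1$, $1\le r\le n-c$ and $k\ge1$. The least $s$ such that every subscheme of codimension $c$ in $\PP^n$ satisfying $(B_r)$ has a resolution of length $s$ by elementary bundles is
\[
\max\left\{c,\left\lceil\frac n{r+1}\right\rceil\right\}.
\]
For the class of $k$-Buchsbaum subschemes it is $\max\{c,\lceil kn/(k+1)\rceil\}$.
\end{theorem}

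Thus length $c$ suffices for all subschemes with $(B_r)$ precisely if $c\ge\frac n{r+1}$. Nagel's two theorems correspond to the extreme values $r=d$ and $r=1$, and his bound $\frac n2$ is optimal for direct sums.

Section 2 recalls how modules are attached to complexes. Subadditivity is proved in Section 3. Section 4 contains the main result for modules, and Section 5 derives Theorem~\ref{A} and a bound on the regularity. In Section 6 we prove Theorem~\ref{B} and characterize each condition $(B_r)$ by a resolution. The examples needed for Theorem~\ref{C} are constructed in Section 7.

\section{Preliminaries}

Here we set up the notation and prove the form of Horrocks' correspondence that we use. The content of this section is essentially known \cite{H,W}.

In Sections 2--4, $R$ is a standard graded Gorenstein algebra of dimension $n+1$ over a field $K$. Modules are graded and maps have degree zero. Two modules are \emph{stably isomorphic} if they become isomorphic after adding finitely generated free modules. Complexes are indexed cohomologically. We denote by $D$ the derived category of graded $R$-modules, and by $D_f$ the subcategory of complexes whose total cohomology has finite length. The objects of $D_f$ with cohomology in degrees $a,\dots,b$ form $D_f^{[a,b]}$. A complex is \emph{semisimple} if it is isomorphic in $D$ to a finite sum of complexes $K(e)[-j]$.

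A finitely generated module $M$ with $\pd M<\infty$ has a finite injective resolution. If $Q$ is any complex of free modules, then $\Hom(Q,-)$ takes bounded acyclic complexes to acyclic complexes. Hence
\begin{equation}\label{rhom}
\RHom(Q,M)\cong\Hom(Q,M).
\end{equation}

A \emph{free model} of $C\in D_f$ is a complex $Q\cong C$ of finitely generated free modules with $Q^i=0$ for $i\ll0$. One is obtained by dualizing a free resolution of $\RHom(C,R)$. If $C\in D_f^{[0,n]}$, we call
\[
E=\coker(Q^{-1}\to Q^0)
\]
a module \emph{associated with} $C$. The brutal truncation $Q^{\le0}$ is a finite free resolution of $E$. So there is an exact triangle $Q^{\ge1}\to C\to E$.

\begin{lemma}\label{horrocks}
Let $E$ be associated with $C\in D_f^{[0,n]}$, and let $M$ be finitely generated with $\pd M<\infty$.
\begin{itemize}
\item[(a)] The map $C\to E$ induces an isomorphism $C\cong\tau_{\le n}\RGm(E)$.
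\item[(b)] Every morphism $C\to M$ in $D$ factors through a homomorphism $E\to M$.
\item[(c)] If $\tau_{\le n}\RGm(M)\cong C$, then $M$ and $E$ are stably isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\RGm(C)\cong C$, and $\RGm(Q^{\ge1})$ has no cohomology in degrees below $n+2$. This gives (a). By \eqref{rhom}, a morphism $C\to M$ is represented by a chain map $Q\to M$. This gives (b).

For (c), apply (b) to $C\cong\tau_{\le n}\RGm(M)\to M$ and add a free module $F$ to get an exact sequence
\[
0\to N\to F\oplus E\to M\to0.
\]
The epimorphism is bijective on $\HH^j$ for $j\le n$. Hence $\HH^j(N)=0$ for $j\le n$, and $N$ is free because $\pd N<\infty$. By local duality, $\Ext^1(M,R)\to\Ext^1(F\oplus E,R)$ is bijective. So $(F\oplus E)^*\to N^*$ is onto, and the sequence splits.
\end{proof}

\begin{lemma}\label{horseshoe}
Let $A\to B\to C$ be an exact triangle with terms in $D_f^{[0,n]}$, and let $Q_A,Q_C$ be free models of $A,C$. Then $B$ has a free model fitting into an exact sequence $0\to Q_A\to Q_B\to Q_C\to0$. The associated modules form an exact sequence $0\to E_A\to E_B\to E_C\to0$.
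\end{lemma}

\begin{proof}
Let $\delta\colon Q_C[-1]\to Q_A$ be the connecting morphism. Its dual is represented by a chain map, since $Q_A^*$ is a bounded above complex of free modules. By \eqref{rhom} and biduality, the transpose of this chain map represents $\delta$. Let $Q_B$ be its cone. For the last claim, take cohomology in $0\to Q_A^{\le0}\to Q_B^{\le0}\to Q_C^{\le0}\to0$.
\end{proof}

For $0\le j\le n$, a suitable shift and twist of the dual of the minimal free resolution of $K$ is a free model of $K[-j]$. The associated module is the module $G_j$ of \cite[Section 4]{N}. Over a polynomial ring, $G_j$ is the $j$-th syzygy of $K$, so $\widetilde{G}_0=0$ and $\widetilde G_{p+1}\cong\Omega^p$. We call a module \emph{elementary} if it is a finite sum of twists of $R,G_0,\dots,G_n$. We define \emph{$\ell$-layered} modules as in Definition~\ref{def-intro}, with free modules in place of sums of line bundles.

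\section{Loewy length of complexes}

The aim of this section is to control $\lambda$ along exact triangles. We start with some immediate properties.

\begin{lemma}\label{basic}
Let $C$ be a complex.
\begin{itemize}
\item[(a)] $\lambda(C_{[a,b]})\le\lambda(C)$, and $\fm^\ell H^j(C)=0$ for all $j$ if $\lambda(C)\le\ell$.
\item[(b)] If $C\in D_f^{[a,b]}$ and $\lambda(C)\le\ell$, then $C$ is isomorphic to a complex of $R/\fm^\ell$-modules of finite length which is zero outside the degrees $a,\dots,b$.
\item[(c)] If $C\in D_f$, then $\lambda(C)\le1$ if and only if $C$ is semisimple.
\end{itemize}
\end{lemma}

\begin{proof}
Truncations are subquotients, which proves (a). For (b), take a representative over $R/\fm^\ell$, resolve it by finitely generated free $R/\fm^\ell$-modules, and truncate. Part (c) holds because complexes of graded vector spaces split.
\end{proof}

Recall that $R$ is \emph{Koszul} if the minimal free resolution of $K$ is linear. Polynomial rings are Koszul. The next proof divides by an acyclic subcomplex, a device used for Koszul complexes in \cite[6.2]{AIM}.

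\begin{theorem}\label{subadd}
Let $R$ be Koszul and let $A\to B\to C$ be an exact triangle in $D_f$. Then $\lambda(B)\le\lambda(A)+\lambda(C)$.
\end{theorem}

\begin{proof}
We may assume that $a=\lambda(A)$ and $k=\lambda(C)$ are finite and positive, and that $\fm^aA=0$. We use induction on $k$.

Let $k=1$. Then $C[-1]$ is isomorphic to a finite sum $L$ of shifts and twists of the minimal free resolution of $K$, and $B$ is isomorphic to the cone of a chain map $f\colon L\to A$. Write $L=R\otimes_KW$, where $W$ is the bigraded vector space spanned by the basis elements, and put $L_u=R_u\otimes_KW$. Linearity gives $\partial L_u\subset L_{u+1}$. The cohomology of $L$ comes from $L_0$, so the sequence
\[
L_0\to L_1\to L_2\to\cdots
\]
is exact at $L_u$ for $u\ge1$. Choose a bigraded complement $U$ of $\ker\partial\cap L_a$ in $L_a$, and set
\[
N=U\oplus\bigoplus_{u>a}L_u.
\]
Then $\fm^{a+1}L\subset N\subset\fm^aL$, and $N$ is a subcomplex of $R$-modules. It is acyclic, because $\partial$ maps $U$ isomorphically onto the cycles in $L_{a+1}$. Moreover $f(N)\subset\fm^aA=0$. Therefore $B$ is isomorphic to the cone of $L/N\to A$. This complex is annihilated by $\fm^{a+1}$.

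Let $k\ge2$, and represent $C$ as in Lemma~\ref{basic}(b). The octahedral axiom gives triangles $A\to B'\to\fm C$ and $B'\to B\to C/\fm C$. By induction $\lambda(B')\le a+k-1$. The first case now yields $\lambda(B)\le a+k$.
\end{proof}

Truncation does not preserve triangles. Nevertheless it preserves the inequality.

\begin{proposition}\label{window}
Let $A\to B\to C$ be an exact triangle in $D$, and let $a\le b$ be such that $A_{[a,b]}$ and $C_{[a,b]}$ lie in $D_f$. Suppose that $R$ is Koszul, or that one of these two truncations is zero. Then
\[
\lambda(B_{[a,b]})\le\lambda(A_{[a,b]})+\lambda(C_{[a,b]}).
\]
\end{proposition}

\begin{proof}
Form a triangle $\tau_{\le b}A\to\tau_{\le b}B\to C_1$ and map it to the given one. The complex $C_1$ has no cohomology above degree $b$. The long exact sequences show that $H^j(C_1)\to H^j(C)$ is bijective for $j<b$ and injective for $j=b$.

Next put $C'=\tau_{\ge a}C_1$, form a triangle
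\begin{equation}\label{tri}
A'\to B_{[a,b]}\to C',
\end{equation}
and map the previous triangle to it. The complex $A'$ has no cohomology below degree $a$. The map $H^j(\tau_{\le b}A)\to H^j(A')$ is bijective for $j>a$ and surjective for $j=a$. Thus we obtain triangles
\[
S[-a]\to A_{[a,b]}\to A'\qquad\text{and}\qquad C'\to C_{[a,b]}\to T[-b],
\]
where $S$ is a submodule of $H^a(A)$ and $T$ is a quotient of $H^b(C)$.

Represent $A_{[a,b]}$ and $C_{[a,b]}$ as in Lemma~\ref{basic}(b), with the least possible exponents. A morphism $S[-a]\to A_{[a,b]}$ is determined by its effect on $H^a$. So ours is the inclusion of $S$ in the cycles of degree $a$, and $A'$ is isomorphic to a quotient complex of $A_{[a,b]}$. Likewise, $C_{[a,b]}\to T[-b]$ is a surjective chain map, and $C'$ is isomorphic to its kernel. Hence $\lambda(A')\le\lambda(A_{[a,b]})$ and $\lambda(C')\le\lambda(C_{[a,b]})$.

If $A'$ or $C'$ is zero, the claim follows from \eqref{tri}. Otherwise apply Theorem~\ref{subadd} to \eqref{tri}.
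\end{proof}

\section{Modules over Gorenstein algebras}

We now construct resolutions. For a finitely generated module $M$ put
\[
\lambda_b(M)=\lambda\bigl(\tau_{\le b}\RGm(M)\bigr).
\]
If this number is finite, then the truncation lies in $D_f$, because local cohomology modules are Artinian.

The $q$-presentations used in \cite{N} divide the local cohomology among the terms of a resolution according to the cohomological degree. The following statement does the same for an arbitrary filtration of the complex.

\begin{proposition}\label{realize}
Let $M$ be finitely generated with $\pd M<\infty$. Let $2\le s\le n+1$ and $b=n+1-s$. Suppose given triangles
\[
A_i\to B_i\to B_{i+1}\qquad(1\le i\le s)
\]
with terms in $D_f^{[0,b]}$, where $B_1\cong\tau_{\le b}\RGm(M)$ and $B_{s+1}=0$. Let $T_i$ be any module associated with $A_i[1-i]$. Then there are free modules $F_i$ and an exact sequence
\[
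0\to F_s\oplus T_s\to\dots\to F_1\oplus T_1\to M\to0.
\]
\end{proposition}

\begin{proof}
Starting from $M_1=M$, we construct modules $M_i$ of finite projective dimension with
\begin{equation}\label{ind}
\tau_{\le b+i-1}\RGm(M_i)\cong B_i[1-i].
\end{equation}
Suppose that $M_i$ is given and $i<s$. Put $t=b+i-1$, so that $t\le n-1$. Let $u$ be the composite $A_i[1-i]\to B_i[1-i]\to\RGm(M_i)$ and let $Z=\cone(u)$. The octahedral axiom gives a triangle
\[
B_{i+1}[1-i]\to Z\to\tau_{>t}\RGm(M_i).
\]
Hence $\tau_{\le t}Z\cong B_{i+1}[1-i]$.

By Lemma~\ref{horrocks}(b), the composite of $u$ with $\RGm(M_i)\to M_i$ factors through $T_i$. Adding a free module we get an exact sequence
\[
0\to M_{i+1}\to F_i\oplus T_i\to M_i\to0.
\]
Applying $\RGm$ shows that $u$ factors as $A_i[1-i]\to\RGm(F_i\oplus T_i)\to\RGm(M_i)$. By Lemma~\ref{horrocks}(a), the cone of the first map has cohomology only in degree $n+1$. The cone of the second map is $\RGm(M_{i+1})[1]$. By the octahedral axiom again, there is a morphism $Z\to\RGm(M_{i+1})[1]$ which is bijective on $H^j$ for $j\le n-1$. This proves \eqref{ind} for $i+1$.

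At the last step we have $\tau_{\le n}\RGm(M_s)\cong A_s[1-s]$. Lemma~\ref{horrocks}(c) gives $M_s\oplus F\cong F_s\oplus T_s$ with $F$ and $F_s$ free. Add $F$ to $M_s$ and to $F_{s-1}$, and splice the short exact sequences.
\end{proof}

We can now prove the algebraic form of the main result.

\begin{theorem}\label{modules}
Let $M$ be finitely generated with $\pd M<\infty$. Let $2\le s\le n+1$, let $\ell_1,\dots,\ell_s\ge0$, and put $\ell=\sum\ell_i$. Consider the conditions:
\begin{itemize}
\item[(a)] $\lambda_{n+1-s}(M)\le\ell$.
\item[(b)] There is an exact sequence $0\to E_s\to\dots\to E_1\to M\to0$ in which $E_i$ is $\ell_i$-layered.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}. The converse holds if $R$ is Koszul or $\ell\le1$.
\end{theorem}

\begin{proof}
Put $b=n+1-s$. Assume (a), and represent $\tau_{\le b}\RGm(M)$ by a complex $B$ as in Lemma~\ref{basic}(b). Set
\[
B_i=B/\fm^{\ell_i+\dots+\ell_s}B,\qquad B_{s+1}=0,\qquad A_i=\ker(B_i\to B_{i+1}).
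\]
Then $B_1=B$ and $\fm^{\ell_i}A_i=0$. So the $\fm$-adic filtration of $A_i[1-i]$ has $\ell_i$ quotients, which are semisimple and lie in $D_f^{[0,n]}$. Each of them has an elementary associated module. By Lemma~\ref{horseshoe}, $A_i[1-i]$ has an $\ell_i$-layered associated module. Now Proposition~\ref{realize} gives (b).

Assume (b), and let $R$ be Koszul or $\ell\le1$. An elementary module has $\lambda_n\le1$ by Lemma~\ref{horrocks}(a). Hence $\lambda_n(E_i)\le\ell_i$ by Proposition~\ref{window}. Break up the resolution into sequences $0\to M_{i+1}\to E_i\to M_i\to0$, with $M_1=M$ and $M_s=E_s$. We claim that
\[
\lambda_{b+i-1}(M_i)\le\ell_i+\dots+\ell_s.
\]
This holds for $i=s$. To pass from $i+1$ to $i$, apply Proposition~\ref{window} and Lemma~\ref{basic}(a) to the triangle $\RGm(E_i)\to\RGm(M_i)\to\RGm(M_{i+1})[1]$ and the interval $[0,b+i-1]$. If $\ell\le1$, one of the two outer truncations is zero at each step, so the Koszul property is not needed. The case $i=1$ is (a).
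\end{proof}

\begin{remark}
The maps $\Ext^j(K,M)\to\HH^j(M)$ are onto for all $j\le b$ if and only if $\lambda_b(M)\le1$. Indeed, preimages of homogeneous bases define an isomorphism from a semisimple complex to $\tau_{\le b}\RGm(M)$, and conversely. For an ideal $I$ of codimension $c\ge2$ we have $\lambda_{n-c}(R/I)=\lambda_{n+1-c}(I)$. So this number is at most one exactly if $R/I$ is surjective-Buchsbaum. The two resolutions in \cite[Theorem 5.2]{N} are therefore the cases $(1,0,\dots,0)$ and $(0,\dots,0,1)$ of Theorem~\ref{modules} with $s=c$.
\end{remark}

The hypothesis on the projective dimension can be dropped by using the hulls of Auslander and Buchweitz \cite{AB}.

\begin{corollary}
Theorem~\ref{modules} holds for every finitely generated module $M$ if the sequence in {\rm(b)} is replaced by a complex
\[
0\to E_s\to\dots\to E_1\to Z\to0
\]
whose only homology is $M$, located at $E_1$, and where $Z$ is maximal Cohen--Macaulay or zero.
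\end{corollary}

\begin{proof}
By \cite[Theorem 3.4]{N} with $q=n+1$, we can write $M=E/P$ with $E$ maximal Cohen--Macaulay and $\pd P<\infty$. Embed $E$ in a free module $F$ with maximal Cohen--Macaulay cokernel $Z$, and put $Y=F/P$. We get an exact sequence $0\to M\to Y\to Z\to0$ with $\pd Y<\infty$. For any such sequence, $\lambda_b(M)=\lambda_b(Y)$ if $b\le n$. Apply the theorem to $Y$. For the converse take $Y=\coker(E_2\to E_1)$.
\end{proof}

\begin{remark}
Some hypothesis on $R$ is needed for the converse when $\ell\ge2$. Let $n\ge3$, and suppose that $R$ has a minimal relation of degree $e\ge3$. Then $\Ext^2_R(K,K(-e))_0\ne0$. So there is a complex $C$ with $H^1(C)=K(-e)$, $H^2(C)=K$ and no other cohomology, which is not semisimple. It has a $2$-layered associated module $M$. Thus (b) holds with $s=2$ and $(\ell_1,\ell_2)=(2,0)$. But $\Ext^2_{R/\fm^2}(K,K(-e))_0=0$, since $R/\fm^2$ is Koszul. Hence every complex over $R/\fm^2$ with this cohomology is semisimple, and $\lambda_{n-1}(M)=\lambda(C)>2$.
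\end{remark}

\section{Subschemes of projective space}

From now on $R=K[x_0,\dots,x_n]$ and $K$ is infinite. For a coherent sheaf $\cM$ on $\PP^n$ and $u\ge1$ we abbreviate $\lambda_{[u,v]}(\cM)=\lambda(\RG(\cM)_{[u,v]})$. Again, if this number is finite, the truncation lies in $D_f$. The module $I=H^0_*(\cJ_X)$ has depth at least two, so the triangle $\RGm(I)\to I\to\RG(\cJ_X)$ gives
\begin{equation}\label{compare}
\RG(\cJ_X)_{[1,v]}\cong\bigl(\tau_{\le v+1}\RGm(I)\bigr)[1].
\end{equation}

A resolution by sheaves need not be exact on global sections. For this reason we truncated on both sides in Proposition~\ref{window}.

\begin{lemma}\label{sheaves}
For every resolution \eqref{res} and $1\le u\le v$ we have
\[
\lambda_{[u,v]}(\cJ_X)\le\sum_{i=1}^s\lambda_{[u+i-1,v+i-1]}(\cE_i).
\]
If $\cE$ is an $\ell$-layered bundle, then $\lambda_{[1,n-1]}(\cE)\le\ell$.
\end{lemma}

\begin{proof}
Break up \eqref{res} into sequences $0\to\cM_{i+1}\to\cE_i\to\cM_i\to0$. Apply Proposition~\ref{window} to $\RG(\cE_i)\to\RG(\cM_i)\to\RG(\cM_{i+1})[1]$ and the interval $[u+i-1,v+i-1]$. This gives the first claim. The second follows from the same proposition, because $\RG(\Omega^p)_{[1,n-1]}$ is $K[-p]$ for $1\le p\le n-1$ and is zero for $p=0$.
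\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The inequality is necessary by Lemma~\ref{sheaves}, since the intervals $[i,n-s+i-1]$ lie in $[1,n-1]$. Conversely, if it holds, then $\lambda_{n+1-s}(I)\le\sum\ell_i$ by \eqref{compare}. Sheafify the resolution of $I$ given by Theorem~\ref{modules}.
\end{proof}

In the rest of the paper we assume $2\le c\le n-1$. Let $k_j$ be the least integer with $\fm^{k_j}H^j_*(\cJ_X)=0$. Theorem~\ref{subadd}, applied to the truncation triangles, gives
\begin{equation}\label{bounds}
\max\{k_1,\dots,k_v\}\le\lambda_{[1,v]}(\cJ_X)\le k_1+\dots+k_v.
\end{equation}
In particular, $\lambda(X)$ is finite if and only if $X$ is equidimensional and locally Cohen--Macaulay.

\begin{example}
(i) For a curve we have $\lambda(X)=k_1$. So for $k\le n-1$, a curve in $\PP^n$ is $k$-Buchsbaum if and only if it has a resolution of length $n-1$ in which $k$ terms are elementary and the others are sums of line bundles. The $k$ positions can be prescribed.

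(ii) A surface $X\subset\PP^4$ has a resolution $0\to\cE_2\to\cE_1\to\cJ_X\to0$ by elementary bundles if and only if $\lambda(X)\le2$. Writing $H^j=H^j_*(\cJ_X)$, this means that $\fm^2$ annihilates $H^1$ and $H^2$, and that the class of $\RG(\cJ_X)_{[1,2]}$ in $\Ext^2_R(H^2,H^1)$ comes from $\Ext^2_{R/\fm^2}(H^2,H^1)$. The surfaces of degree $10$ in \cite[Examples 7.4 and 7.5]{N} have $k_1=k_2=1$ and $\lambda(X)=2$.
\end{example}

The next result will provide lower bounds for $\lambda$. For a graded module $N$ let $e(N)=\sup\{t\mid N_t\ne0\}$.

\begin{proposition}\label{reg}
Let $M$ be finitely generated with $\ell=\lambda_b(M)<\infty$. Then
\[
j+e(\HH^j(M))\le\ell+\max_{i>b}\{i+e(\HH^i(M))\}\qquad\text{for }1\le j\le b.
\]
\end{proposition}

\begin{proof}
We may assume $\ell\ge1$. Put $S=R/\fm^\ell$ and $Z=\RGm(M)$, and represent $\tau_{\le b}Z$ by a complex $C$ of $S$-modules. The composite $C\to C\Lo_RS\to C\otimes_RS=C$ is the identity. So $\HH^j(M)$ embeds in $H^j(C\Lo_RS)$.

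The complex $Z\Lo_RS\cong M\Lo_RS$ has no cohomology in positive degrees. Hence $H^j(C\Lo_RS)$ is a quotient of $H^{j-1}((\tau_{>b}Z)\Lo_RS)$. The latter module has a filtration by subquotients of the modules $\Tor^R_{i-j+1}(\HH^i(M),S)$ with $i>b$. Since $\fm^\ell$ has a linear resolution, such a module vanishes in degrees above $e(\HH^i(M))+\ell+i-j$.
\end{proof}

Let $e(X)=e(H^{d+1}_*(\cJ_X))$ be the index of speciality. Taking $M=R/I$ and $b=d$, so that $\lambda_b(M)=\lambda(X)$, we obtain the following.

\begin{corollary}
If $X$ is equidimensional and locally Cohen--Macaulay, then
\[
e(X)+d+2\le\reg X\le e(X)+d+2+\lambda(X).
\]
\end{corollary}

For $\lambda(X)\le1$ this is the estimate of Hoa and Miyazaki \cite[Corollary 2.8]{HM}, which is reproved in \cite[Section 5]{N}.

\section{Quasi-Buchsbaum subschemes}

We now consider resolutions in which every cohomology module of $\cJ_X$ is assigned to a single term. These have the uniqueness property required in \cite[Definition 1.1]{N}.

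\begin{definition}
A \emph{type} is a sequence $a$ of integers $0=a_0\le a_1\le\dots\le a_c=d$. Put
\[
P_i=[a_{i-1}+i,\;a_i+i-1]\subset[1,n-1].
\]
A resolution of length $c$ has \emph{type $a$} if $H^p_*(\cE_i)=0$ for all $i$ and all $p\in[1,n-1]\setminus P_i$.
\end{definition}

The proof of the next lemma is the usual argument for the uniqueness of $q$-presentations (cf.\ \cite[Section 3]{N}).

\begin{lemma}\label{unique}
Two resolutions of $X$ of the same type become isomorphic after cancelling redundant line bundles.
\end{lemma}

\begin{proof}
Let $\cM_i$ be as in Lemma~\ref{sheaves}. Descending induction gives $H^p_*(\cM_i)=0$ for $1\le p<a_{i-1}+i$. So the modules $E_i=H^0_*(\cE_i)$ and $M_i=H^0_*(\cM_i)$ form exact sequences $0\to M_{i+1}\to E_i\to M_i\to0$. With $q_i=n-a_i-i$, the Auslander--Buchsbaum formula and local duality give
\[
\pd M_{i+1}<q_i,\qquad\Ext^j(E_i,R)=0\quad(1\le j\le q_i).
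\]
The $q_i$ decrease. Hence, if primes refer to a second resolution of type $a$, we have $\Ext^1(E_i,M'_k)=0$ for all $k>i$.

The case $k=i+1$ allows us to lift the identity of $I$ to a chain map $E_\bullet\to E'_\bullet$. The case $k=i+2$ shows that such a lift is unique up to homotopy. By symmetry, the two complexes are homotopy equivalent over $I$.

Finitely generated graded modules form a Krull--Schmidt category. In such a category, homotopy equivalent bounded complexes become isomorphic once all summands $0\to N\xrightarrow{\ \cong\ }N\to0$ are removed. Here such a module $N$ is a summand of two consecutive terms. As $P_i\cap P_{i+1}=\emptyset$, it is free.
\end{proof}

Next we translate condition $(B_r)$. The result is a counterpart in the derived category of Miyazaki's spectral sequence criterion \cite{M1}.

\begin{proposition}\label{Br}
For $1\le r\le d$ the following conditions are equivalent:
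\begin{itemize}
\item[(a)] $X$ satisfies $(B_r)$.
\item[(b)] For $0\le t<r$, the general linear section of $X$ of codimension $t$ is quasi-Buchsbaum.
\item[(c)] $\RG(\cJ_X)_{[j,j+r-1]}$ is semisimple for $1\le j\le d-r+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Each condition implies that $X$ is quasi-Buchsbaum, hence equidimensional and locally Cohen--Macaulay. Put $Z=\RG(\cJ_X)$ and $V=R_1$. Let $L$ be defined by independent forms $y=(y_1,\dots,y_t)$ in $V$, and suppose that $L$ meets $X$ properly. Then $\cO_X$ and $\cO_L$ are Tor-independent. So the Koszul complex on $y$, tensored with $\cJ_X$, resolves $\cJ_{X\cap L,L}$. The Koszul complex $\Kos(y)$ lives in degrees $-t,\dots,0$. Therefore
\begin{equation}\label{section}
H^j_*(\cJ_{X\cap L,L})\cong H^j\bigl(\Kos(y)\otimes Z_{[j,j+t]}\bigr).
\end{equation}
This shows that (c) implies (a). Clearly (a) implies (b).

We prove that (b) implies (c) by induction on $r$. The case $r=1$ is trivial. Let $r\ge2$, and put $W=Z_{[j,j+r-1]}$, $H=H^j(Z)$ and $H'=H^{j+r-1}(Z)$. By induction, $Z_{[j,j+r-2]}\cong H[-j]\oplus S$ with $S=Z_{[j+1,j+r-2]}$ semisimple. So $W$ is the cone of a morphism
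\[
H'[-j-r]\to H[-j]\oplus S.
\]
Its second component is the connecting morphism of the truncation triangle for $Z_{[j+1,j+r-1]}$. It vanishes, because that complex is semisimple by induction.

Let $P=R\otimes\bigwedge V$ be the Koszul resolution of $K$. The first component is represented by a chain map $\xi\colon(P\otimes_KH')[-j-r]\to H[-j]$. This is the same as a linear map $\xi\colon\bigwedge^rV\otimes H'\to H$. We have $W\cong S\oplus\cone(\xi)$, and it remains to show $\xi=0$.

Let $y=(y_1,\dots,y_{r-1})$ be general. By (b) and \eqref{section}, $\fm$ annihilates
\[
N=H^j\bigl(\Kos(y)\otimes\cone(\xi)\bigr).
\]
The natural map $\iota\colon H\to N$ is injective, since $\Kos(y)\otimes H'[-j-r]$ is zero in degrees at most $j$. Denote the generators of the differential graded algebra $\Kos(y)\otimes P$ by $\varepsilon_i$ and $\theta(v)$, where $\partial\varepsilon_i=y_i$ and $\partial\theta(v)=v$ for $v\in V$. The element
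\[
z=\prod_{i=1}^{r-1}\bigl(\varepsilon_i-\theta(y_i)\bigr)
\]
is a cycle with no component involving $\bigwedge^rV$. Hence, for $h\in H'$, the element $z\otimes h$ defines a class in $N$. For $v\in V$, the boundary of $\theta(v)z\otimes h$ in $\Kos(y)\otimes\cone(\xi)$ is
\[
\pm\,vz\otimes h\ \pm\ \xi(v\wedge y_1\wedge\dots\wedge y_{r-1}\otimes h).
\]
As $vN=0$ and $\iota$ is injective, the second term vanishes. This holds for all $v$ and $h$ and for general $y$. Since $K$ is infinite, it holds for all $y$. Thus $\xi=0$.
\end{proof}

We call an $\Omega$-tower $\cT$ \emph{$r$-split} if, whenever $0<q-p\le r$, the bundle $\cT^q/\cT^p$ is isomorphic to the direct sum of the quotients $\cT^i/\cT^{i-1}$, $p<i\le q$.

\begin{lemma}\label{tower}
Let $1\le u\le v\le n-1$, and let $A\in D_f^{[u+1,v+1]}$ have cohomology annihilated by $\fm$. Then $A$ has an associated module whose sheafification is an $\Omega$-tower with range $[u,v]$. If all truncations of $A$ to $r$ consecutive degrees are semisimple, this tower is $r$-split.
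\end{lemma}

\begin{proof}
Apply Lemma~\ref{horseshoe} successively to the triangles
\[
\tau_{\le p}A\to\tau_{\le p+1}A\to H^{p+1}(A)[-p-1].
\]
We get a filtered free model of $A$ and a filtered associated module $T$ such that $T^p/T^{p-1}$ is a sum of twists of $G_{p+1}$. The subquotients of the model show that $T^q/T^p$ is associated with $A_{[p+2,q+1]}$.

Suppose that this complex is semisimple. By Lemma~\ref{horrocks}, $T^q/T^p$ is then stably isomorphic to $\bigoplus_{p<i\le q}T^i/T^{i-1}$. The two modules have the same Hilbert function, so the free modules added on the two sides are isomorphic. They cancel by the Krull--Schmidt theorem.
\end{proof}

\begin{theorem}\label{quasi}
Fix a type $a$ and an integer $r$ with $1\le r\le d$.
\begin{itemize}
\item[(a)] $X$ is quasi-Buchsbaum if and only if it has a resolution
\[
0\to\cF_c\oplus\cT_c\to\dots\to\cF_1\oplus\cT_1\to\cJ_X\to0,
\]
where $\cF_i$ is a sum of line bundles and $\cT_i$ is an $\Omega$-tower with range $P_i$.
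\item[(b)] $X$ satisfies $(B_r)$ if and only if it has a resolution
\[
0\to\cF_c\to\dots\to\cF_2\to\cF_1\oplus\cT\to\cJ_X\to0,
\]
where $\cF_i$ is a sum of line bundles and $\cT$ is an $r$-split $\Omega$-tower with range $[1,d]$.
\item[(c)] If $X$ satisfies $(B_r)$ and $a_i-a_{i-1}\le r$ for all $i$, then the $\cT_i$ in {\rm(a)} can be taken to be elementary.
\end{itemize}
In each case the resolution is unique after cancelling redundant line bundles.
\end{theorem}

\begin{proof}
Let $X$ be quasi-Buchsbaum and put $Z=\RG(\cJ_X)$. In view of \eqref{compare}, Proposition~\ref{realize} applies to $M=I$, $s=c$ and
\[
A_i=Z_{[a_{i-1}+1,a_i]}[-1],\qquad B_i=Z_{[a_{i-1}+1,d]}[-1].
\]
Choose $T_i$ by Lemma~\ref{tower}, with $T_i=0$ if $P_i$ is empty. This gives the resolution in (a). If $X$ satisfies $(B_r)$, the towers are $r$-split by Proposition~\ref{Br}. This proves (c). For the type $a_1=\dots=a_c=d$ it gives the resolution in (b).

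For the converses, let $\cT$ be an $r$-split tower and let $[j,j+r-1]$ lie in its range. The bundles $\cT^{j-1}$ and $\cT/\cT^{j+r-1}$ have no cohomology in these degrees, and $\cT^{j+r-1}/\cT^{j-1}$ is elementary. By Proposition~\ref{window},
\[
\lambda_{[j,j+r-1]}(\cT)\le1.
\]
Given a resolution as in (b), Lemma~\ref{sheaves} now yields $\lambda_{[j,j+r-1]}(\cJ_X)\le1$ for $1\le j\le d-r+1$. So $X$ satisfies $(B_r)$ by Proposition~\ref{Br}.

Given a resolution as in (a), let $1\le j\le d$. There is exactly one $i$ with $j+i-1\in P_i$, and every tower is $1$-split. Hence Lemma~\ref{sheaves} gives $\lambda_{[j,j]}(\cJ_X)\le1$, that is, $\fm H^j_*(\cJ_X)=0$.

Uniqueness follows from Lemma~\ref{unique}.
\end{proof}

\begin{remark}
(i) Theorem~\ref{B} is part (a) for the type with $a_i=\min\{i,d\}$ for $i<c$. Part (b) with $r=d$ is the $\Omega$-resolution of \cite{N}.

(ii) A tower which is not a direct sum of its quotients may have line bundle summands, and these may be among the cancelled ones. So the terms of the minimal sequence are, in general, towers only up to adding sums of line bundles. In case (c) they remain elementary, by the Krull--Schmidt theorem.
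\end{remark}

\section{Shortest resolutions by elementary bundles}

It remains to construct subschemes with large $\lambda$. We use direct images of line bundles from products of projective spaces, as Eisenbud and Schreyer do for their supernatural bundles \cite{ES}. Segre products also appear in Miyazaki's study of the Buchsbaum property \cite{M1}.

\begin{proposition}\label{examples}
Let $c\ge2$, and let $d,h,k,r\ge1$ satisfy $1+(h-1)r\le d$. Then there is a subscheme $X\subset\PP^{c+d}$ of dimension $d$ with the following properties.
\begin{itemize}
\item[(a)] For $1\le j\le d$, the module $H^j_*(\cJ_X)$ is zero unless $j=1+(i-1)r$ with $1\le i\le h$. In that case it is concentrated in $k$ consecutive degrees.
\item[(b)] $\lambda(X)=hk$.
\end{itemize}
\end{proposition}

\begin{proof}
(I) We first construct a bundle on $\PP^m$, where $m=d+2$. Put
\[
m_0=1,\qquad m_1=\dots=m_{h-1}=r,\qquad m_h=m-1-(h-1)r\ge2,
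\]
and let $Y=\PP^{m_0}\times\dots\times\PP^{m_h}$. A general linear projection of the Segre embedding is a finite flat morphism $\pi\colon Y\to\PP^m$ with $\pi^*\cO(1)=\cO(1,\dots,1)$. For $0\le i\le h$ set $\sigma_i=m_0+\dots+m_{i-1}$ and $w_i=\sigma_i+ik$. Thus $w_0=0$, and $\sigma_i=1+(i-1)r$ for $i\ge1$. Let
\[
\cE=\pi_*\cO_Y(w_0,\dots,w_h).
\]
The line bundle $\cO(w_i+t)$ on $\PP^{m_i}$ has no cohomology exactly if $w_i<-t\le w_i+m_i$. By the K\"unneth formula, the non-zero cohomology groups of $\cE(t)$ are
\[
\begin{array}{ll}
H^0&\text{for }t\ge0,\\
H^{\sigma_i}&\text{for }w_i-k<-t\le w_i\quad(1\le i\le h),\\
H^m&\text{for }-t>m+hk.
\end{array}
\]
In particular, $1+e(H^1_*(\cE))=-1$, $H^{d+1}_*(\cE)=0$ and $m+e(H^m_*(\cE))=-hk-1$. Proposition~\ref{reg}, applied to $H^0_*(\cE)$ with $j=2$ and $b=d+1$, gives $\lambda_{[1,d]}(\cE)\ge hk$.

(II) Let $\rho$ be the rank of $\cE$, and choose $t$ such that $\cE(t)$ is globally generated. Then $\rho-1$ general sections become dependent along a subscheme $X$ which is empty or of codimension two. By the Hilbert--Burch theorem there is an exact sequence
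\[
0\to\cO^{\rho-1}\to\cE(t)\to\cJ_{X,\PP^m}(t')\to0.
\]
Since $d+1<m$, the complexes $\RG(\cE)_{[1,d]}$ and $\RG(\cJ_{X,\PP^m})_{[1,d]}$ agree up to a twist. In particular $X$ is not empty, so it has dimension $d$.

(III) Embed $\PP^m$ linearly in $\PP^n$, $n=c+d$. The ideal sheaf of $\PP^m$ has $H^j_*=0$ for $1\le j\le d+1$. Hence $\RG(\cJ_{X,\PP^n})_{[1,d]}$ and $\RG(\cJ_{X,\PP^m})_{[1,d]}$ are isomorphic over $R$. This proves (a).

The coordinate ring of $\PP^m$ is a retract of $R$, and restriction of scalars to this subring does not increase $\lambda$. So $\lambda(X)\ge hk$ by (I). The opposite inequality follows from (a) and \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Localizing at a generic point of $X$ shows that every resolution has length at least $c$. A resolution can be lengthened by adding zero terms. So let $c\le s\le n$ and put $v=n-s\le d$. By Theorem~\ref{A}, we have to decide when $\lambda_{[1,v]}(\cJ_X)\le s$ holds for all $X$ in the given class. This is clear for $v=0$, so let $v\ge1$.

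Suppose that $X$ satisfies $(B_r)$. Divide $[1,v]$ into $h=\lceil v/r\rceil$ intervals with at most $r$ elements. Proposition~\ref{Br} and Theorem~\ref{subadd} give $\lambda_{[1,v]}(\cJ_X)\le h$.

This bound is attained by the subscheme of Proposition~\ref{examples} with $k=1$. Indeed, any $r$ consecutive degrees in $[1,d]$ contain at most one of its non-zero cohomology modules, and that module is annihilated by $\fm$. So it satisfies $(B_r)$. As $1+(h-1)r\le v$, it has $\lambda_{[1,v]}(\cJ_X)=\lambda(X)=h$. Therefore length $s$ suffices for the whole class if and only if $\lceil(n-s)/r\rceil\le s$, that is, $s\ge n/(r+1)$.

For a $k$-Buchsbaum subscheme, \eqref{bounds} gives $\lambda_{[1,v]}(\cJ_X)\le kv$. This is attained by Proposition~\ref{examples} with $r=1$ and $h=v$. So the condition is $k(n-s)\le s$, that is, $s\ge kn/(k+1)$.
\end{proof}

We close with the first case outside the range $c\ge\frac n2$.

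\begin{example}
Let $K=\mathbb C$, $c=2$, $d=h=3$ and $k=r=1$. Then $\cE$ is the direct image of $\cO(0,2,4,6)$ under a projection $\PP^1\times\PP^1\times\PP^1\times\PP^2\to\PP^5$, and it has rank $60$. The threefold $X\subset\PP^5$ is smooth by Kleiman's transversality theorem, since the next degeneracy locus has expected codimension six. It is quasi-Buchsbaum with $\lambda(X)=3$. By Theorem~\ref{B} it has a resolution
\[
0\to\cF_2\oplus\cT\to\cF_1\oplus\cW_1\to\cJ_X\to0,
\]
where $\cW_1$ is a sum of twists of $\Omega^1$ and $\cT$ is a tower built from twists of $\Omega^3$ and $\Omega^4$. By Theorem~\ref{A}, it has no resolution of length two by direct sums of bundles $\Omega^p(e)$, whatever values of $p$ and $e$ are used.
\end{example}

\end{document}
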